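\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,dsfont}
\usepackage[a4paper, left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\Oi}{{\Omega^{\mathrm o}}}
\newcommand{\io}{{\mathrm o}}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
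\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}
\newcommand{\pr}{\mathsf p}

\begin{document}

\title[JKO schemes for the Wentzell heat flow]{Only the triangle inequality is in the way: JKO schemes for the Wentzell heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the heat flow with Wentzell boundary conditions and boundary diffusivity $a>0$ is the limit of a JKO-Wasserstein scheme. For $a<1$ no Borel metric on the domain produces it, whether the scheme is driven by the entropy or by another strictly convex internal energy. This removes the regularity hypotheses, and the restriction to the entropy, from a theorem of Bormann, Monsaingeon, Renger and von Renesse. For $a\geq1$ the flow is such a limit, and the entropy is the only possible energy. The negative result is sharp in a second sense: once the triangle inequality is relaxed by any factor $K>1$, a continuous distance function independent of the time step recovers the flow for $a<1$ too.
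\end{abstract}
\maketitle

\section{Introduction}

Jordan, Kinderlehrer and Otto~\cite{JKO} obtained the heat flow by repeatedly minimizing the entropy, penalized with a squared Wasserstein distance. Taking up a theme of Sturm~\cite{Sturm}, Bormann, Monsaingeon, Renger and von Renesse~\cite{BMRR} asked which reversible diffusions arise in this way from \emph{some} metric on their state space. Their test case was the heat flow with Wentzell boundary conditions, in which mass diffuses with coefficient $1$ inside a domain and with coefficient $a>0$ along its boundary. For $a<1$ they proved that the entropy-driven JKO scheme misses this flow for every \emph{Cheeger-regular} metric \cite[Theorem~4.6]{BMRR}. This hypothesis requires the Cheeger energy to be a conservative regular Dirichlet form which gives back the distances between open sets, so that the metric can be read off the heat kernel. It leaves open whether a less regular metric, or a different driving energy, might succeed. For $a>1$ a positive answer is stated in \cite{BMRR} as expected.

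\smallskip

We settle these questions in Theorem~\ref{thm:main}. Let $d$ be any Borel pseudometric on the domain, possibly infinite-valued, and let $\cF$ be any internal energy of the strictly convex class \eqref{eq:F}. If the JKO scheme of $d$ and $\cF$ reproduces the Wentzell heat flow, even just for smooth positive data and along subsequences, then $a\geq1$ and $\cF$ is a multiple of the entropy plus a constant. No continuity, completeness, separability or Hilbertian property of $d$ is assumed. Conversely, for $a\geq1$ the entropy-driven scheme of the intrinsic metric converges in total variation for all data of finite entropy. Finally, for $a<1$ and every $K>1$ we construct a continuous symmetric function $q$, comparable to the Euclidean distance and satisfying $q(x,z)\leq K(q(x,y)+q(y,z))$, whose scheme does converge to the Wentzell heat flow. So the triangle inequality, the one geometric hypothesis that remains in the negative result, cannot be weakened by any constant factor.

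\smallskip

Apart from \cite{BMRR}, three earlier results are close to ours. Casteras, Monsaingeon and Santambrogio~\cite{CMS} proved convergence of the scheme for $a=1$ on convex domains. Ambrosio, Gigli and Savar\'e \cite[Corollary~8.2]{AGSinv} showed that on a Polish extended space the entropy-driven scheme with bounded initial density converges weakly to the gradient flow of the Cheeger energy. Within that class our questions reduce to the study of Cheeger energies, but the reduction does not cover merely Borel metrics, other energies or quasi-metrics, and we do not use it. Rankin and Wong~\cite{RW} showed that a squared Riemannian distance may be replaced in the scheme by suitable smooth costs with the same behaviour near the diagonal. Our costs follow that idea, but must reproduce two different tangential coefficients at the boundary. We prove convergence by a discrete version of the relative entropy method (cf.~\cite{Yau}). For the negative result we do not try to identify the metric, which is not unique in this generality. Instead we extract its Lipschitz constants, inside the domain and along the boundary, from a dual form of De Giorgi's energy-dissipation inequality (cf.~\cite{AGS}).

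\section{The Setting: Wentzell heat flow and JKO schemes with Borel costs}

Let $\Om\subset\R^n$, $n\geq2$, be the closure of a bounded connected open set $\Oi$ with smooth connected boundary $\pO$. We write $N$ for the outer normal and $\delta(x)=\dist(x,\pO)$. The reference probability measure is $\mu=Z^{-1}(\lambda+\sigma)$, where $\lambda$ is Lebesgue measure on $\Om$ and $\sigma$ is surface measure on $\pO$. A \emph{density} always means a probability density $f$ with respect to $\mu$, and we identify $f$ with $f\mu$.

Fix $a>0$. To treat the two \emph{strata} $\Oi$ and $\pO$ together we set
\[
(\sa,D,\Div)=\begin{cases}(1,\nabla,\operatorname{div})&\text{in }\Oi,\\ (a,\nabla^\tau,\operatorname{div}^\tau)&\text{on }\pO,\end{cases}
\qquad\qquad \Gamma(u)=\sa|Du|^2,
\]
where $\tau$ marks tangential operators. Consider the Dirichlet form
\[
\cE(u,v)=\int\sa\,Du\cdot Dv\rd\mu,\qquad
\cD(\cE)=\{u\in H^1(\Oi):\operatorname{tr}u\in H^1(\pO)\},
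\]
and write $\cE(u)=\cE(u,u)$. A function in $\cD(\cE)$ is regarded as an element of $L^2(\mu)$ whose values on $\pO$ are given by its trace. The space $C^\infty(\Om)$ is dense in $\cD(\cE)$.

Let $\cQ$ be the generator in $L^2(\mu)$ and $P_t=e^{t\cQ}$. This semigroup preserves mass and constant upper and lower bounds, and it contracts $L^1(\mu)$. By Green's formula every $u\in C^\infty(\Om)$ lies in the $L^2$-domain of $\cQ$, with
\[
\cQ u=\1_\Oi\Delta u+\1_\pO(a\Delta^\tau u-\partial_Nu).
\]
The \emph{Wentzell heat flow} starting from a density $f_0$ is $t\mapsto P_tf_0$. Its interior and boundary parts $\omega,\gamma$ solve
\[
\partial_t\omega=\Delta\omega\ \text{ in }\Oi,\qquad\quad
\omega=\gamma\ \text{ and }\ \partial_t\gamma=a\Delta^\tau\gamma-\partial_N\omega\ \text{ on }\pO .
\]
We need its smoothing property (cf.~\cite{VV}) and recall the argument.

\begin{lemma}\label{lem:smooth}
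For $g\in L^2(\mu)$ the function $(t,x)\mapsto P_tg(x)$ is smooth on $(0,\infty)\times\Om$.
\end{lemma}
\begin{proof}
The space $\cD_\infty=\bigcap_j\cD(\cQ^j)$ is $\cQ$-invariant and contained in $\cD(\cE)$. Suppose $\cD_\infty\subset H^k(\Oi)$ for some $k\geq1$ and let $u\in\cD_\infty$. Then $\Delta u=\cQ u\in H^k(\Oi)$, and $a\Delta^\tau u=\cQ u+\partial_Nu\in H^{k-3/2}(\pO)$. Elliptic regularity on $\pO$ gives $\operatorname{tr}u\in H^{k+1/2}(\pO)$, and regularity for the Dirichlet problem gives $u\in H^{k+1}(\Oi)$. Hence $\cD_\infty\subset C^\infty(\Om)$, continuously by the closed graph theorem. By the spectral theorem $t\mapsto P_tg$ is smooth from $(0,\infty)$ to $\cD_\infty$.
\end{proof}

A \emph{cost} is a Borel function $c:\Om\times\Om\to[0,\infty]$ vanishing on the diagonal. We write $\cT_c(\rho,\rho')=\inf_\pi\int c\rd\pi$, where $\pi$ runs over the couplings of $\rho$ and $\rho'$. The infimum need not be attained. For bounded $c$, Kellerer's duality theorem (\cite[Theorem~2.14]{Kellerer}, see also \cite[Theorems~1 and~2, Lemma~1.1]{BS}) states that
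\begin{equation}\label{eq:duality}
\cT_c(\rho,\rho')=\sup\Big\{\int\alpha\rd\rho+\int\beta\rd\rho'\Big\},
\end{equation}
the supremum being over bounded Borel $\alpha,\beta$ with $\alpha(x)+\beta(y)\leq c(x,y)$ for all $x,y$.

By an \emph{internal energy} we mean a functional
\begin{equation}\label{eq:F}
\cF(f)=\int_\Oi U_\io(f)\rd\mu+\int_\pO U_\partial(f)\rd\mu+\int Vf\rd\mu,
\end{equation}
set to $+\infty$ on measures without a density. Here $V\in L^\infty(\mu)$, and $U_\io,U_\partial$ are continuous on $[0,\infty)$, superlinear at infinity, and $C^2$ with positive second derivative on $(0,\infty)$. The main example is $\Ent(f)=\int f\log f\rd\mu$.

A \emph{JKO sequence} for $(c,\cF)$ with step $h>0$ and initial density $f_0$ of finite energy is a sequence with
\begin{equation}\label{eq:JKO}
f_k\in\argmin_{\rho\in\mathcal P(\Om)}\Big\{\cF(\rho)+\frac1{2h}\cT_c(f_{k-1},\rho)\Big\},\qquad k\geq1 .
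\end{equation}
Its interpolant is $f^h(t)=f_{\lceil t/h\rceil}$. Taking $\rho=f_{k-1}$ shows that $\cF(f_k)$ is nonincreasing and that $\cT_c(f_{k-1},f_k)$ is finite.

\begin{definition}\label{def:generate}
The pair $(c,\cF)$ \emph{generates} the Wentzell heat flow if, for every strictly positive density $f_0\in C^\infty(\Om)$, there are steps $h_j\to0$ and JKO sequences such that $f^{h_j}(t)\to P_tf_0$ narrowly for each $t>0$.
\end{definition}

For $c=d^2$ and $\cF=\Ent$ this demands less than the infinitesimal JKO-gradient flow of \cite[Section~4.3]{BMRR}. Both halves of the paper use the following maximum principle. The argument is classical (see e.g.~\cite{Agueh}), and we arrange it so that no optimal coupling is needed.

\begin{lemma}\label{lem:max}
Let $c$ be a cost and let $\cF(f)=\int U(f)\rd\mu$ be an internal energy with $U_\io=U_\partial=U$. If $f_0\leq M$, then every JKO sequence satisfies $f_k\leq M$ for all $k$.
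\end{lemma}
\begin{proof}
Suppose that $f_{k-1}\leq M$ but that, for $f=f_k$ and $B=\{f>M\}$, the number $m=\int_B(f-M)\rd\mu$ is positive. Choose $\eta>0$ with $\int_{\{M<f\leq M+\eta\}}f\rd\mu\leq m/2$.

Let $\pi$ be any coupling of $f_{k-1}$ and $f$. Its restriction to $B^c\times B$ has mass in $[m,1]$ and marginals $p_1\mu,p_2\mu$ with $p_1\leq M\1_{B^c}$ and $p_2\leq f\1_B$. Leaving a fraction $\eps\in(0,1)$ of this mass at its starting point gives a coupling of $f_{k-1}$ and $f_\eps=f+\eps(p_1-p_2)$ which costs no more than $\pi$. By convexity,
\begin{align*}
\frac{\cF(f_\eps)-\cF(f)}\eps
&\leq U'((1+\eps)M)\int p_1\rd\mu-\int_BU'((1-\eps)f)\,p_2\rd\mu\\
&\leq U'((1+\eps)M)-U'((1-\eps)M)\\
&\qquad-\frac m2\Big[U'\big((1-\eps)(M+\eta)\big)-U'((1-\eps)M)\Big].
\end{align*}
For small $\eps$ this bound is negative, and it does not depend on $\pi$. A nearly optimal $\pi$ then contradicts the minimality of $f$.
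\end{proof}

The boundary condition goes back to Wentzell~\cite{Wentzell}, and the associated sticky-reflecting Brownian motion is constructed from $\cE$ in~\cite{GV}. Its short-time large deviations, which change character at $a=1$, are studied in~\cite{CMN}. Variational structures for other boundary conditions can be found in~\cite{Quattrocchi}, where the entropy is modified, and in~\cite{HPS}.

\section{Wentzell heat flow as JKO limit}\label{sec:positive}

This section shows that the entropy-driven scheme converges to the Wentzell heat flow as soon as the cost is correct at short range within each stratum. Pairs of points in different strata hardly matter. The reason is that one step moves mass by a distance of order $h$, and the interior layer of that width has measure $O(h)$.

\subsection{Admissible costs}

\begin{definition}
A cost $c$ is \emph{admissible} if there is $C_0\geq1$ such that
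\begin{equation}\label{eq:C1}
C_0^{-1}|x-y|^2\leq c(x,y)\leq C_0|x-y|^2\qquad\text{for all }x,y\in\Om,
\end{equation}
and
\begin{equation}\label{eq:C2}
\big|\sa(x)c(x,y)-|x-y|^2\big|\leq C_0|x-y|^3\qquad\text{if }x,y\in\pO\text{ or }\delta(x)>C_0|x-y|.
\end{equation}
\end{definition}

For $a\geq1$ we use the intrinsic metric of \cite{CMN,BMRR}, normalized as
\[
d_a(x,y)=\inf\int_0^1\frac{|\dot X_t|}{\sqrt{\sa(X_t)}}\rd t,
\]
with the infimum over Lipschitz paths in $\Om$ from $x$ to $y$. For $a<1$ and $\eta>0$ we set $q_\eta(x,x)=0$ and, for $x\neq y$,
\begin{equation}\label{eq:q}
q_\eta(x,y)=\max\Big\{|x-y|,\ \frac{|x-y|^{1+\eta}}{\sqrt a\,\big(|x-y|+\delta(x)+\delta(y)\big)^\eta}\Big\}.
\end{equation}

\begin{proposition}\label{prop:costs}
For $a\geq1$ the cost $d_a^2$ is admissible. For $a<1$ the cost $q_\eta^2$ is admissible, and $q_\eta$ is continuous, symmetric and satisfies
\[
q_\eta(x,z)\leq4^\eta\big(q_\eta(x,y)+q_\eta(y,z)\big)\qquad\text{for all }x,y,z\in\Om .
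\]
\end{proposition}
\begin{proof}
Let $a\geq1$. Since $\Om$ is smooth, $a^{-1/2}|x-y|\leq d_a(x,y)\leq C|x-y|$. If $\delta(x)>|x-y|$, then any path from $x$ which reaches $\pO$ is more expensive than the segment from $x$ to $y$, so $d_a(x,y)=|x-y|$. If $x,y\in\pO$, a geodesic of $\pO$ shows that $\sqrt a\,d_a(x,y)\leq|x-y|+C|x-y|^2$. This proves \eqref{eq:C1} and \eqref{eq:C2}.

Let $a<1$. We have $|x-y|\leq q_\eta(x,y)\leq a^{-1/2}|x-y|$. Equality holds on the right if $x,y\in\pO$, and on the left if $\delta(x)\geq a^{-1/(2\eta)}|x-y|$. So $q_\eta^2$ is admissible, and $q_\eta$ is continuous also on the diagonal.

For the last claim assume $x\neq z$, and put $r_1=|x-y|$, $r_2=|y-z|$, $r=r_1+r_2$ and $\Sigma=r+\delta(x)+\delta(z)$. As $\delta$ is $1$-Lipschitz, both $r_1+\delta(x)+\delta(y)$ and $r_2+\delta(y)+\delta(z)$ are at most $2\Sigma$. Therefore
\[
q_\eta(x,y)+q_\eta(y,z)\geq\frac{r_1^{1+\eta}+r_2^{1+\eta}}{\sqrt a\,(2\Sigma)^\eta}\geq\frac{4^{-\eta}\,r^{1+\eta}}{\sqrt a\,(r+\delta(x)+\delta(z))^\eta}.
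\]
The right-hand side increases with $r$, so we may replace $r$ by $|x-z|$ in it. The left-hand side is also at least $|x-z|$, and the claim follows.
\end{proof}

\subsection{The exact flow almost solves one step}

By a \emph{reference solution} we mean $w_t=P_{t+t_0}g$, where $t_0>0$ and $g$ is a density bounded above and away from zero. It is smooth on $[0,\infty)\times\Om$ and bounded away from zero. The next lemma says that $-\log w_{t+h}$ is a Kantorovich potential between $w_t$ and $w_{t+h}$ for the cost $c/(2h)$, up to an error $O(h^2)$.

\begin{lemma}\label{lem:consistency}
Let $c$ be admissible, $w$ a reference solution and $T>0$. There is a constant $C$ with the following property. For $h\in(0,1]$ and $t\in[0,T]$ there are a coupling $\pi$ of $w_t$ and $w_{t+h}$ and a Borel function $e$, with $0\leq e\leq Ch$ and $\int e\rd\mu\leq Ch^2$, such that for $\varphi=\log w_{t+h}$ the function
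\[
\Theta(x,y)=\varphi(y)-\varphi(x)+\frac{c(x,y)}{2h}+\frac h2\Gamma(\varphi)(x)+e(x)+e(y)
\]
satisfies
\[
\Theta\geq0\ \text{ on }\Om\times\Om,\qquad\Theta\leq Ch\ \ \pi\text{-a.e.},\qquad\int\Theta\rd\pi\leq Ch^2 .
\]
\end{lemma}
\begin{proof}
All constants below are independent of $t$ and $h$. Let $v_s=-\sa D\log w_s$, extended by zero outside $\Om$. Choose $L\geq1$ with $|v_s|\leq L$ and $|\log w_s(x)-\log w_s(y)|\leq L|x-y|$ for $s\leq T+1$. Put
\[
r=2C_0L,\qquad S=\{x\in\Om:0<\delta(x)\leq C_0rh\},\qquad e=C_1(h^2+h\1_S),
\]
with $C_1$ to be fixed. Since $\mu(S)\leq Ch$, the bounds on $e$ hold. By the choice of $S$,
\begin{equation}\label{eq:same}
|x-y|\leq rh\text{ and }x,y\notin S\quad\Longrightarrow\quad x,y\text{ lie in one stratum and \eqref{eq:C2} applies.}
\end{equation}

We first check that $\Theta\geq0$. If $|x-y|\geq rh$, then $c(x,y)/(2h)\geq L|x-y|$ by \eqref{eq:C1}, which suffices. If $|x-y|\leq rh$ and one of the points lies in $S$, it suffices that $C_1\geq Lr$. In the remaining case \eqref{eq:same} applies. For boundary points we have $(y-x)\cdot N(x)=O(|x-y|^2)$. So in either stratum Taylor's formula, Young's inequality and \eqref{eq:C2} give
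\begin{align*}
\varphi(x)-\varphi(y)&\leq|D\varphi(x)||x-y|+Ch^2\leq\frac{|x-y|^2}{2h\,\sa(x)}+\frac h2\Gamma(\varphi)(x)+Ch^2\\
&\leq\frac{c(x,y)}{2h}+\frac h2\Gamma(\varphi)(x)+Ch^2.
\end{align*}
Thus $\Theta\geq0$ once $C_1$ is large.

Next we construct $\pi$. For smooth $u$ we have $\frac{\mathrm d}{\mathrm ds}\int uw_s\rd\mu=-\cE(u,w_s)=\int\nabla u\cdot v_s\,w_s\rd\mu$. So the narrowly continuous curve $w_s\mu$ solves the continuity equation in $\R^n$ with the bounded Borel field $v$. For such a solution, the superposition principle \cite[Theorem~8.2.1]{AGS} provides a random absolutely continuous path $X$ such that $X_s$ has law $w_s\mu$ for every $s$ and $\dot X_s=v_s(X_s)$ for a.e.\ $s$. Let $\pi$ be the law of $(X_t,X_{t+h})$. We have $|X_s-X_t|\leq Lh$ for $s\in[t,t+h]$, and hence $\Theta\leq Ch$ holds $\pi$-a.e.

Since $|v_s|^2=\sa\,\Gamma(\log w_s)$, it follows from \eqref{eq:C1} and \eqref{eq:same} that, for $s\in[t,t+h]$,
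\begin{align*}
c(X_t,X_{t+h})&\leq h\int_t^{t+h}\frac{|v_s(X_s)|^2}{\sa(X_t)}\rd s+Ch^3+Ch^2\big(\1_S(X_t)+\1_S(X_{t+h})\big),\\
\frac{|v_s(X_s)|^2}{\sa(X_t)}&\leq\Gamma(\log w_s)(X_s)+C\big(\1_S(X_t)+\1_S(X_s)\big).
\end{align*}
Each event $\{X_s\in S\}$ has probability $O(h)$. With $I=\int\Gamma(\log w_t)w_t\rd\mu=\cE(\log w_t,w_t)$, the smoothness of $w$ now yields
\begin{gather*}
\int\frac c{2h}\rd\pi\leq\frac h2I+O(h^2),\qquad
\frac h2\int\Gamma(\varphi)w_t\rd\mu=\frac h2I+O(h^2),\\
\int\varphi\,(w_{t+h}-w_t)\rd\mu=-\int_t^{t+h}\cE(\varphi,w_s)\rd s=-hI+O(h^2).
\end{gather*}
The terms of order $h$ cancel in the sum, so $\int\Theta\rd\pi\leq Ch^2$.
\end{proof}

\subsection{Convergence via relative entropy}

For densities $f,w$ with $w>0$ let $\cH(f|w)=\int f\log(f/w)\rd\mu$. Pinsker's inequality states that $\|f-w\|_{L^1(\mu)}^2\leq2\cH(f|w)$.

\begin{theorem}\label{thm:convergence}
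Let $a>0$, let $c$ be admissible and let $\Ent(f_0)<\infty$. For each $h>0$ there is a unique JKO sequence for $(c,\Ent)$ starting from $f_0$, and for every $T>0$
\[
\sup_{0\leq t\leq T}\|f^h(t)-P_tf_0\|_{L^1(\mu)}\longrightarrow0\qquad\text{as }h\to0 .
\]
If $f_0$ is the initial value of a reference solution, the supremum is $O(\sqrt h)$.
\end{theorem}
\begin{proof}
By \eqref{eq:duality} the map $f\mapsto\cT_c(f_{k-1},f)$ is convex and weakly lower semicontinuous on the densities in $L^1(\mu)$. The entropy is strictly convex with weakly compact sublevel sets. Hence \eqref{eq:JKO} has exactly one solution.

Fix a reference solution $w$, a step $h\leq1$ and an index $k\geq1$ with $t=(k-1)h\leq T$. Take $\pi,e,\varphi,\Theta$ from Lemma~\ref{lem:consistency} and consider
\[
\pi'(\mathrm dx,\mathrm dy)=\frac{f_{k-1}(x)}{w_t(x)}\,\pi(\mathrm dx,\mathrm dy).
\]
Its first marginal is $f_{k-1}$. Its second marginal has a density $g$, and $(g/w_{t+h})(y)$ is the conditional expectation under $\pi$ of $(f_{k-1}/w_t)(x)$ given $y$. Jensen's inequality gives $\cH(g|w_{t+h})\leq\cH(f_{k-1}|w_t)$. We use $g$ as a competitor in \eqref{eq:JKO}. Since $\Ent(f)=\cH(f|w_{t+h})+\int\varphi f\rd\mu$ for every density $f$, we obtain
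\[
\cH(f_k|w_{t+h})+\int\varphi f_k\rd\mu+\frac{\cT_c(f_{k-1},f_k)}{2h}\leq\cH(f_{k-1}|w_t)+\int\Big(\varphi(y)+\frac{c(x,y)}{2h}\Big)\rd\pi'.
\]
On the other hand, integrating $\Theta\geq0$ against the couplings of $f_{k-1}$ and $f_k$ gives
\[
\int\varphi f_k\rd\mu+\frac{\cT_c(f_{k-1},f_k)}{2h}\geq\int\Big(\varphi-\frac h2\Gamma(\varphi)-e\Big)f_{k-1}\rd\mu-\int ef_k\rd\mu .
\]
Subtracting, and using $e\geq0$, we arrive at
\begin{equation}\label{eq:stability}
\cH(f_k|w_{t+h})\leq\cH(f_{k-1}|w_t)+\int\Theta\rd\pi'+\int ef_k\rd\mu .
\end{equation}

For $M>1$ let $m(M)=\sup_{h,k}\int_{\{f_k>M\}}f_k\rd\mu$. The entropy decreases along the scheme, so $m(M)\leq(\Ent(f_0)+1)/\log M$. Split the last two integrals in \eqref{eq:stability} according to whether $f_{k-1}(x)$, respectively $f_k$, exceeds $M$. By Lemma~\ref{lem:consistency} their sum is at most $Ch(Mh+m(M))$. Summing over the steps,
\begin{equation}\label{eq:error}
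\cH(f_k|w_{kh})\leq\cH(f_0|w_0)+C\big(Mh+m(M)\big)\qquad\text{for }k\leq\lceil T/h\rceil,
\end{equation}
with $C$ independent of $h$ and $M$. We also have $\|w_{kh}-w_t\|_{L^1}\leq Ch$ for $k=\lceil t/h\rceil$, and $\|w_t-P_tf_0\|_{L^1}\leq\|w_0-f_0\|_{L^1}$. Letting $h\to0$ and then $M\to\infty$, Pinsker's inequality gives
\[
\limsup_{h\to0}\ \sup_{t\leq T}\|f^h(t)-P_tf_0\|_{L^1(\mu)}\leq2\sqrt{2\cH(f_0|w_0)} .
\]
The right-hand side can be made arbitrarily small. Indeed, let $g_j$ be $(f_0\vee j^{-1})\wedge j$ normalized to a density. Then $\cH(f_0|g_j)\to0$ as $j\to\infty$, and $\cH(f_0|P_{t_0}g_j)\to\cH(f_0|g_j)$ as $t_0\to0$ by dominated convergence.

If $f_0=w_0$, take $M>\max f_0$. Then $m(M)=0$ by Lemma~\ref{lem:max}, and \eqref{eq:error} gives the rate.
\end{proof}

\section{No Borel Metric and no Internal Energy for weak Boundary Diffusion}\label{sec:negative}

A \emph{Borel pseudometric} is a symmetric Borel function $d:\Om\times\Om\to[0,\infty]$ which vanishes on the diagonal and satisfies the triangle inequality. Up to and including Theorem~\ref{thm:rigidity} we assume that $a>0$, that $d$ is a Borel pseudometric, that $\cF$ is an internal energy, and that
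\begin{equation}\label{eq:standing}
(d^2,\cF)\text{ generates the Wentzell heat flow.}
\end{equation}
Limits $h\to0$ are taken along the sequence provided by Definition~\ref{def:generate} for the initial density at hand.

\subsection{Heuristics via two Lipschitz constants}

Suppose for a moment that $\cF(f)=\int U(f)\rd\mu$, and that $d$ is continuous and stretches short Euclidean lengths by a factor $\Lambda_\io$ in $\Oi$ and by a factor $\Lambda_\partial$ along $\pO$. Formally, the gradient flow has diffusivity $sU''(s)/\Lambda^2$ where the density equals $s$ and the factor is $\Lambda$. Matching the Wentzell heat flow requires
\begin{equation}\label{eq:goal}
\Lambda_\io^2=sU''(s)=a\Lambda_\partial^2\qquad\text{for all }s>0 .
\end{equation}
Since boundary paths are limits of interior paths, the triangle inequality forces $\Lambda_\partial\leq\Lambda_\io$, and so $a\geq1$.

For a general $d$ there are no such factors, and its values on $\pO\times\pO$ need not be related to the interior ones. We shall define $\Lambda_\io$ and $\Lambda_\partial$ through the $d$-Lipschitz functions and then prove \eqref{eq:goal}. The link between the strata will come from the trace condition in $\cD(\cE)$.

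\subsection{Reduction to a single integrand}

\begin{lemma}\label{lem:U}
Up to an additive constant, $\cF(f)=\int U(f)\rd\mu$ with one integrand $U$ of the kind allowed in \eqref{eq:F}.
\end{lemma}
\begin{proof}
Let $f$ be a smooth positive density, used as initial datum, and put $\cF'(f)=\1_\Oi U_\io'(f)+\1_\pO U_\partial'(f)+V$. The densities $f^h(t)$ have energy at most $\cF(f)$. They are thus uniformly integrable and converge to $P_tf$ weakly in $L^1(\mu)$. By lower semicontinuity and convexity,
\[
0\geq\cF(P_tf)-\cF(f)\geq\int\cF'(f)(P_tf-f)\rd\mu.
\]
Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{eq:Lyapunov}
\int\cF'(f)\,\cQ f\rd\mu\leq0 .
\end{equation}
Take $f=1\pm\eps(g-\int g\rd\mu)$ and let $\eps\to0$. This shows that $u=\cF'(1)$ satisfies $\int u\,\cQ g\rd\mu=0$ for all $g\in C^\infty(\Om)$. The choice $g=P_{2t}u$ gives $\cE(P_tu)=0$ for all $t>0$, so $u$ is constant. Hence $V$ is constant on each stratum. We absorb it into $U_\io,U_\partial$ and assume $V=0$.

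After an integration by parts, \eqref{eq:Lyapunov} reads
\begin{equation}\label{eq:Lyapunov2}
\int_\pO\big(U_\io'(f)-U_\partial'(f)\big)\partial_Nf\rd\mu\leq\int_\Oi U_\io''(f)\Gamma(f)\rd\mu+\int_\pO U_\partial''(f)\Gamma(f)\rd\mu .
\end{equation}
Let $\chi\in C^\infty(\Om)$, let $\vartheta\in C_c^\infty(\R)$ satisfy $\vartheta(0)=0$ and $\vartheta'(0)=-1$, and let $\chi_0\in C^\infty_c(\Oi)$ be a density. Put $u_\eps=\eps\chi\,\vartheta(\delta/\eps)-m_\eps\chi_0$, where $m_\eps=O(\eps^2)$ is chosen so that $\int u_\eps\rd\mu=0$. For small $\eps$ this function is smooth, with $u_\eps=0$ and $\partial_Nu_\eps=\chi$ on $\pO$. It tends to zero uniformly and in $\cD(\cE)$.

Applying \eqref{eq:Lyapunov2} to $f+u_\eps$ and letting $\eps\to0$, we find that \eqref{eq:Lyapunov2} stays true with $\partial_Nf+\chi$ in place of $\partial_Nf$. As $\chi$ is arbitrary, $U_\io'(f)=U_\partial'(f)$ on $\pO$. Every $s>0$ is the value of some smooth positive density at a boundary point. Therefore $U_\io'=U_\partial'$.
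\end{proof}

From now on $\cF(f)=\int U(f)\rd\mu$. By Lemma~\ref{lem:max} the JKO sequences in Definition~\ref{def:generate} are bounded by $\max f_0$. In particular $f^h(t)\to P_tf_0$ weakly in $L^2(\mu)$.

\subsection{Lipschitz functions of a Borel pseudometric}

Measurability of functions on $\Om$ will refer to the completion of $\mu$. This causes no difficulty, because all couplings below have absolutely continuous marginals. The infimum of a Borel function on $\Om\times\Om$ over one variable is measurable, since its strict sublevel sets are analytic.

Let $\cA_1$ be the set of bounded measurable $\phi$ with $|\phi(x)-\phi(y)|\leq d(x,y)$ for all $x,y$, and let $\cA=\bigcup_{L>0}L\cA_1$. Then $\cA$ is an algebra which contains the constants and is stable under truncation. In order to use \eqref{eq:duality} we truncate $d$ and write
\[
\cT=\cT_{d^2},\qquad\cT_R=\cT_{(d\wedge R)^2},\qquad\cT_*=\sup_{R>0}\cT_R\leq\cT .
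\]

\begin{lemma}\label{lem:relax}
Let $(f_k)$ be a JKO sequence with $f_0$ bounded. For every bounded density $g$,
\[
\cF(f_k)+\frac1{2h}\cT(f_{k-1},f_k)\leq\cF(g)+\frac1{2h}\cT_*(f_{k-1},g).
\]
\end{lemma}
\begin{proof}
We may assume that $T_*=\cT_*(f_{k-1},g)$ is finite. Choose a coupling $\pi_R$ of $f_{k-1}$ and $g$ with $\int(d\wedge R)^2\rd\pi_R\leq T_*+1/R$. Its restriction to $\{d>R\}$ has mass $O(R^{-2})$ and marginals $p_1\mu,p_2\mu$ with $p_1\leq f_{k-1}$ and $p_2\leq g$. Leaving this mass at its starting point shows that $g_R=g+p_1-p_2$ satisfies $\cT(f_{k-1},g_R)\leq T_*+1/R$. The densities $g_R$ are uniformly bounded and tend to $g$ in $L^1(\mu)$, so $\cF(g_R)\to\cF(g)$. Use $g_R$ as a competitor in \eqref{eq:JKO} and let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dense}
The algebra $\cA$ is dense in $L^2(\mu)$. Consequently, if $F\in L^1(\mu)$ and $\int\zeta^2F\rd\mu\geq0$ for all $\zeta\in\cA$, then $F\geq0$ a.e.
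\end{lemma}
\begin{proof}
Let $\cG$ be the $\sigma$-algebra generated by $\cA$. By the monotone class theorem the closure of $\cA$ is $L^2(\cG,\mu)$. In the duality formula \eqref{eq:duality} for $\cT_R$ we may replace $\beta$ by the larger function
\[
y\mapsto\inf_x\big\{(d(x,y)\wedge R)^2-\alpha(x)\big\}.
\]
It still satisfies the constraint, and it lies in $\cA$ by the triangle inequality. Hence $\cT_*(f_{k-1},g)$ depends on $g$ only through the conditional expectation $\mathbb E_\mu[g|\cG]$.

Start the scheme from a smooth positive density $f_0$. For $k\geq1$ apply Lemma~\ref{lem:relax} with $g=\mathbb E_\mu[f_k|\cG]$. Since $\cT_*(f_{k-1},g)=\cT_*(f_{k-1},f_k)\leq\cT(f_{k-1},f_k)<\infty$, we get $\cF(f_k)\leq\cF(g)$. By Jensen's inequality and strict convexity, $f_k=g$. Thus $L^2(\cG,\mu)$ contains $f^h(t)$ for $t>0$, hence the weak limit $P_tf_0$, and hence $f_0$. Smooth positive densities span $C^\infty(\Om)$, so $\cA$ is dense.

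For the last claim, approximate $\1_{\{F<0\}}$ almost everywhere by elements of $\cA$ truncated to $[0,1]$.
\end{proof}

\subsection{A dissipation inequality}

We bound the cost of a JKO step from below with Lipschitz functions, and we build competitors from smooth flows.

A \emph{test pair} $(\psi,\ell)$ consists of bounded measurable functions with $\ell\geq0$ and
\[
|\psi(x)-\psi(y)|\leq\ell(x)\,d(x,y)\qquad\text{whenever }d(x,y)<\infty .
\]
A smooth vector field $\xi$ on $\Om$ which is tangent to $\pO$ has a flow $\Phi_h$ of diffeomorphisms preserving each stratum. We call $(\xi,b)$ a \emph{test flow} if $b$ is bounded and measurable and, for some constant $C$,
\begin{equation}\label{eq:testflow}
\cT_*\big(g,(\Phi_h)_\#g\big)\leq h^2\int bg\rd\mu+Ch^3\qquad\text{for all densities $g$ and }h\in(0,1].
\end{equation}
Clearly $(0,0)$ is a test flow. Others will be found in Proposition~\ref{prop:regular}.

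\begin{proposition}\label{prop:dissipation}
For every smooth positive density $f$, every test pair $(\psi,\ell)$ and every test flow $(\xi,b)$,
\begin{equation}\label{eq:dissipation}
\int\Big(U''(f)\Gamma(f)+\psi\,\cQ f+fU''(f)\,Df\cdot\xi+\frac12(\ell^2+b)f\Big)\rd\mu\geq0 .
\end{equation}
\end{proposition}
\begin{proof}
Start the scheme from $f_0=f$ and put $M=\max f$. The pressure $\pr(s)=sU'(s)-U(s)$ extends continuously to $s=0$, because $U$ is convex and continuous there. The Jacobian of $\Phi_h$ within each stratum is $J_h=1+h\Div\xi+O(h^2)$, and $\partial_J[JU(s/J)]=-\pr(s/J)$. So, uniformly over densities $g\leq M$,
\[
\cF\big((\Phi_h)_\#g\big)=\int J_h\,U(g/J_h)\rd\mu=\cF(g)-h\int\pr(g)\Div\xi\rd\mu+o(h).
\]
Next, $\psi(x)-\psi(y)\leq\frac1{2h}d(x,y)^2+\frac h2\ell(x)^2$ for all $x,y$, and therefore
\[
\frac1{2h}\cT(f_{k-1},f_k)\geq\int\psi\,(f_{k-1}-f_k)\rd\mu-\frac h2\int\ell^2f_{k-1}\rd\mu .
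\]
Insert these two facts and \eqref{eq:testflow} into Lemma~\ref{lem:relax}, with the competitor $(\Phi_h)_\#f_{k-1}$. Writing
\[
\cR(g)=\int\Big(\pr(g)\Div\xi-\frac12(\ell^2+b)g\Big)\rd\mu,
\]
we obtain, uniformly in $k$,
\[
\cF(f_{k-1})-\cF(f_k)\geq\int\psi\,(f_{k-1}-f_k)\rd\mu+h\cR(f_{k-1})-o(h).
\]
Fix $t>0$ and sum over $k\leq\lceil t/h\rceil$. The functional $\cR$ is bounded on densities $g\leq M$, and $\cF(f)-\cF(g)\leq\int U'(f)(f-g)\rd\mu$. Hence, as $h\to0$,
\begin{equation}\label{eq:summed}
\int\big(U'(f)-\psi\big)\big(f-f^h(t)\big)\rd\mu\geq\int_0^t\cR(f^h(s))\rd s-o(1).
\end{equation}

Weak convergence does not suffice for the nonlinear term $\cR$, so we compare $f^h(s)$ with $f$. For $r\in[0,M]$ and $r_0\in[\min f,M]$ we have
\[
|\pr(r)-\pr(r_0)|\leq C|r-r_0|,\qquad|r-r_0|^2\leq C\big(U(r)-U(r_0)-U'(r_0)(r-r_0)\big).
\]
Together with $\cF(f^h(s))\leq\cF(f)$, these bounds give
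\[
\big|\cR(f^h(s))-\cR(f)\big|^2\leq C\|f^h(s)-f\|^2_{L^2(\mu)}\leq C\int U'(f)\big(f-f^h(s)\big)\rd\mu .
\]
The last integral is bounded, and as $h\to0$ it tends to $\int U'(f)(f-P_sf)\rd\mu\leq Cs$. Thus \eqref{eq:summed} implies
\[
\int\big(U'(f)-\psi\big)(f-P_tf)\rd\mu\geq t\cR(f)-Ct^{3/2}.
\]
Dividing by $t$ and letting $t\to0$ gives $\int(\psi-U'(f))\cQ f\rd\mu\geq\cR(f)$. This is \eqref{eq:dissipation}, because $-\int U'(f)\cQ f\rd\mu=\int U''(f)\Gamma(f)\rd\mu$ and, $\xi$ being tangent to $\pO$, $\int\pr(f)\Div\xi\rd\mu=-\int fU''(f)Df\cdot\xi\rd\mu$.
\end{proof}

\subsection{Automatic regularity}

To localize \eqref{eq:dissipation} we fold a function many times, a familiar way of recovering an energy density from a local energy. For $\phi\in\cA_1$ and $\zeta\in L\cA_1$ set
\begin{equation}\label{eq:fold}
\theta_j(s)=\dist(s,j^{-1}\mathbb Z),\qquad\psi_j=\zeta\,\theta_j(\phi),\qquad\ell_j=|\zeta|+L/j .
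\end{equation}
Since $\theta_j$ is $1$-Lipschitz and $0\leq\theta_j\leq1/j$, each $(\psi_j,\ell_j)$ is a test pair.

Part (ii) of the next proposition uses the fact that the dual problem only sees a regularized version of a Borel cost. This idea appears in general form in~\cite{BP}.

\begin{proposition}\label{prop:regular}
\begin{enumerate}
\item[(i)] We have $\cA\subset\cD(\cE)$, and each $\phi\in\cA_1$ agrees $\mu$-a.e.\ with a function $\tilde\phi$ which is Lipschitz on $\Om$ in the Euclidean sense. The numbers
\[
\Lambda_\io=\sup_{\phi\in\cA_1}\|\nabla\phi\|_{L^\infty(\lambda)},\qquad\Lambda_\partial=\sup_{\phi\in\cA_1}\|\nabla^\tau\phi\|_{L^\infty(\sigma)}
\]
satisfy $0<\Lambda_\partial\leq\Lambda_\io<\infty$.
\item[(ii)] Let $\Lambda=\Lambda_\io\1_\Oi+\Lambda_\partial\1_\pO$. For every smooth vector field $\xi$ tangent to $\pO$, the pair $(\xi,\Lambda^2|\xi|^2)$ is a test flow.
\end{enumerate}
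\end{proposition}
\begin{proof}
(i) Let $(\psi,\ell)$ be a test pair, $g\in C^\infty(\Om)$ and $\kappa=U''(1)$. Apply \eqref{eq:dissipation} to $f=1+\eps(g-\int g\rd\mu)$, the pair $(\eps\psi,\eps\ell)$ and the flow $(0,0)$. Dividing by $\eps^2$ and letting $\eps\downarrow0$ gives
\[
-\int\psi\,\cQ g\rd\mu\leq\kappa\,\cE(g)+\frac12\int\ell^2\rd\mu .
\]
By Lemma~\ref{lem:smooth} we may take $g=P_{2t}\psi/(2\kappa)$. Since $\cE(P_{2t}\psi)\leq\cE(P_t\psi)$, this yields $\cE(P_t\psi)\leq2\kappa\int\ell^2\rd\mu$. Letting $t\to0$, we conclude that
\begin{equation}\label{eq:energybound}
\psi\in\cD(\cE),\qquad\cE(\psi)\leq2\kappa\int\ell^2\rd\mu .
\end{equation}
In particular $\cA\subset\cD(\cE)$.

For the functions \eqref{eq:fold}, the product and chain rules in each stratum now give $D\psi_j=\zeta D(\theta_j(\phi))+\theta_j(\phi)D\zeta$ and $|D(\theta_j(\phi))|=|D\phi|$ a.e. Consequently
\begin{equation}\label{eq:foldlimit}
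\psi_j\to0\text{ uniformly and weakly in }\cD(\cE),\qquad|D\psi_j|^2\to\zeta^2|D\phi|^2\text{ in }L^1(\mu).
\end{equation}
Applying \eqref{eq:energybound} to $(\psi_j,\ell_j)$ we get $\int\zeta^2\Gamma(\phi)\rd\mu\leq2\kappa\int\zeta^2\rd\mu$ in the limit. By Lemma~\ref{lem:dense}, $\Gamma(\phi)\leq2\kappa$ a.e. So $\Lambda_\io<\infty$, and $\phi$ agrees $\lambda$-a.e.\ with a Lipschitz function $\tilde\phi$ on $\Om$. Because $\phi\in\cD(\cE)$, its boundary values are its trace, and so $\phi=\tilde\phi$ holds $\sigma$-a.e.\ as well.

Along a smooth path in $\Oi$, the function $\tilde\phi$ changes by at most $\Lambda_\io$ times the length. Pushing a path in $\pO$ slightly inwards, we see that the same is true for boundary paths. Hence $\Lambda_\partial\leq\Lambda_\io$. If $\Lambda_\partial$ were zero, every element of $\cA$ would be a.e.\ constant on $\pO$, contradicting Lemma~\ref{lem:dense}.

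(ii) Each trajectory of $\xi$ stays in one stratum. So there is a constant $C$ such that for all $\phi\in\cA_1$, $x\in\Om$ and $h\leq1$,
\begin{equation}\label{eq:alongflow}
|\tilde\phi(\Phi_h(x))-\tilde\phi(x)|^2\leq\Big(\Lambda(x)\int_0^h|\xi(\Phi_s(x))|\rd s\Big)^2\leq h^2\Lambda(x)^2|\xi(x)|^2+Ch^3 .
\end{equation}
Let $\alpha,\beta$ be bounded Borel functions with $\alpha(x)+\beta(y)\leq(d(x,y)\wedge R)^2$. For rational $r<\sup\alpha$ define
\[
\phi_r(y)=\inf\{d(z,y)\wedge R:\ \alpha(z)>r\}.
\]
By the triangle inequality $\phi_r\in\cA_1$. Moreover $\phi_r=0$ on $\{\alpha>r\}$, and $r+\beta\leq\phi_r^2$ everywhere. Outside a single null set we have $\phi_r=\tilde\phi_r$ for all these $r$, and $\Phi_h^{-1}$ maps null sets to null sets. Thus for $\mu$-a.e.\ $x$ and every rational $r<\alpha(x)$,
\[
r+\beta(\Phi_h(x))\leq|\tilde\phi_r(\Phi_h(x))-\tilde\phi_r(x)|^2 .
\]
Use \eqref{eq:alongflow}, let $r\uparrow\alpha(x)$ and integrate against a density $g$. By \eqref{eq:duality},
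\[
\cT_R\big(g,(\Phi_h)_\#g\big)\leq h^2\int\Lambda^2|\xi|^2g\rd\mu+Ch^3 .
\]
The constant does not depend on $R$ or $g$, which proves \eqref{eq:testflow}.
\end{proof}

\subsection{Rigidity and the sharp threshold}

\begin{theorem}\label{thm:rigidity}
Assume \eqref{eq:standing}. Then $a\geq1$, and $\cF=\kappa\,\Ent+\mathrm{const}$ for some $\kappa>0$. If in addition $d$ is finite and continuous, then $d\leq\sqrt\kappa\,d_a$.
\end{theorem}
\begin{proof}
Let $f$ be a smooth positive density. The field $-U''(f)Df/\Lambda^2$ is bounded, smooth on each stratum and tangential on $\pO$. Interpolating across a thin boundary layer, we approximate it in $L^2(\mu)$ by smooth fields $\xi$ tangent to $\pO$. Propositions~\ref{prop:dissipation} and~\ref{prop:regular}, together with \eqref{eq:energybound}, then give for every test pair
\begin{equation}\label{eq:sharp}
\int A(x,f)|Df|^2\rd\mu-\cE(\psi,f)+\frac12\int\ell^2f\rd\mu\geq0,
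\end{equation}
where
\[
A(x,s)=\sa(x)U''(s)-\frac{sU''(s)^2}{2\Lambda(x)^2}.
\]
Inequality \eqref{eq:sharp} extends to all densities $f\in\cD(\cE)$ which are bounded above and away from zero. To see this, approximate $f$ in $\cD(\cE)$ and a.e.\ by smooth functions. Then compose these with a smooth Lipschitz map into a compact subset of $(0,\infty)$ which is the identity near the essential range of $f$, and normalize the mass.

Fix a smooth positive density $w$, a number $t\in\R$, and functions $\phi\in\cA_1$, $\zeta\in\cA$. For large $j$ we may apply \eqref{eq:sharp} to the pair $(\psi_j,\ell_j)$ from \eqref{eq:fold} and the density $f=w+t(\psi_j-\int\psi_j\rd\mu)$. By \eqref{eq:foldlimit}, the limit $j\to\infty$ is
\[
\int A(x,w)|Dw|^2\rd\mu+\int\zeta^2\Big[\big(t^2A(x,w)-t\sa\big)|D\phi|^2+\frac w2\Big]\rd\mu\geq0 .
\]
Since $\zeta$ can be multiplied by any constant, the second integral is itself nonnegative. By Lemma~\ref{lem:dense} the square bracket is nonnegative a.e.

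Given $s>0$, each point of $\Om$ has a neighbourhood on which some smooth positive density $w$ equals $s$. Covering $\Om$ by finitely many such neighbourhoods, we obtain for all $s>0$, $t\in\R$ and $\phi\in\cA_1$
\[
\big(t^2A(x,s)-t\sa(x)\big)|D\phi(x)|^2+\frac s2\geq0\qquad\text{for $\mu$-a.e. }x .
\]
Now fix $s$ and one of the two strata. On it $A$, $\sa$ and $\Lambda$ are constants, and for suitable $\phi$ the function $|D\phi|$ is as close to $\Lambda$ as we wish on a set of positive measure. Therefore
\[
A\Lambda^2\,t^2-\sa\Lambda^2\,t+\frac s2\geq0\qquad\text{for all }t\in\R .
\]
The discriminant of this polynomial cannot be positive. But it equals
\[
\sa^2\Lambda^4-2sA\Lambda^2=\big(\sa\Lambda^2-sU''(s)\big)^2 .
\]
So $\sa\Lambda^2=sU''(s)$ on both strata and for every $s>0$, which is \eqref{eq:goal}. By Proposition~\ref{prop:regular}, $a=\Lambda_\io^2/\Lambda_\partial^2\geq1$. With $\kappa=\Lambda_\io^2$, the function $U(s)-\kappa s\log s$ is affine, so $\cF=\kappa\,\Ent+\mathrm{const}$.

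Finally, let $d$ be finite and continuous. Then $\phi=d(x,\cdot)$ lies in $\cA_1$ and equals $\tilde\phi$ everywhere. Along a Lipschitz path $X$ in $\Om$ we have $|(\phi\circ X)'_t|\leq\Lambda(X_t)|\dot X_t|$ for a.e.\ $t$, because almost every time spent in a stratum is a limit of other such times. As $\Lambda=\sqrt{\kappa/\sa}$, integration gives $d\leq\sqrt\kappa\,d_a$.
\end{proof}

We now drop assumption \eqref{eq:standing} and collect the results.

\begin{theorem}\label{thm:main}
For $a>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] There are a Borel pseudometric $d$ on $\Om$ and an internal energy $\cF$ such that $(d^2,\cF)$ generates the Wentzell heat flow.
\item[(ii)] There is a metric $d$, bi-Lipschitz equivalent to the Euclidean one, such that for every initial density of finite entropy the JKO scheme for $(d^2,\Ent)$ converges to the Wentzell heat flow in $L^1(\mu)$, locally uniformly in time.
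\item[(iii)] $a\geq1$.
\end{enumerate}
If $a<1$ and $K>1$, the convergence in \textup{(ii)} holds with $d$ replaced by a continuous symmetric function $q$ satisfying
\[
|x-y|\leq q(x,y)\leq\frac{|x-y|}{\sqrt a},\qquad q(x,z)\leq K\big(q(x,y)+q(y,z)\big).
\]
\end{theorem}
\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{thm:rigidity}. Proposition~\ref{prop:costs} and Theorem~\ref{thm:convergence} show that (iii) implies (ii) with $d=d_a$. They also give the last claim, with $q=q_\eta$ from \eqref{eq:q} and $4^\eta=K$.
\end{proof}

\begin{remark}
For $a\geq1$ and any $r>0$ the cost $(d_a\wedge r)^2$ is admissible, so each of the metrics $d_a\wedge r$ generates the flow together with the entropy. Thus the uniqueness of the metric in \cite[Theorem~4.4]{BMRR}, on which the proof of non-existence there rests, fails without Cheeger-regularity. What survives, by Theorem~\ref{thm:rigidity}, is that $d_a$ is the largest continuous metric with this property.
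\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns transport costs and local energies of the form \eqref{eq:F}. It makes no statement about nonlocal energies, or about distances on $\mathcal P(\Om)$ which do not come from a cost on $\Om$.
\end{remark}

\end{document}
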